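\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Simple singularities of Monster towers]{Simple Singularities of Monster / Semple Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro and Montgomery classified the singularities of codimension one and two in the Monster tower over $n$-space. They conjectured that its stably simple singularities correspond to Arnol'd's stably simple curves. We classify, for every $n$ and in all codimensions, the curve germs whose prolongations pass through simple points at every level of the tower. For $n\le 3$ these are exactly the simple curves. For every $n\ge4$ the conjecture is false: there are infinitely many further classes, and we give their normal forms. The main tool is a differential analogue of the Arf closure of a branch.
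\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and History.}

The Monster tower over $n$-space,
\[
\ldots\to\Pp^k(n)\to\Pp^{k-1}(n)\to\ldots\to\Pp^0(n)=\C^n,
\]
goes back to Semple \cite{Se}. Its $k$-th level receives the $k$-th prolongation, or Nash blow-up, $\gamma^k$ of each curve germ $\gamma$. The local diffeomorphisms of $\C^n$ act on every level, and one would like to classify the orbits.

Montgomery and Zhitomirskii \cite{MZ} treated the planar tower, under the larger contact group, by translating points into curves. Castro and Montgomery \cite{CM} carried this approach to $n$-space. They described the classes of codimension one and two and discussed which of them are simple. They conjectured that the stably simple singularities of the tower correspond to the stably simple curves classified by Arnol'd \cite{Ar}. Their Questions 2 and 3 make this precise. Is $\gamma$ simple exactly when all the points $\gamma^k(0)$ are simple? Does prolongation match Arnol'd's list with the $R$-stabilized stably simple points?

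Later classifications have concentrated on low levels over three-space. Mormul and Pelletier \cite{MP} and Castro and Howard \cite{CH} found the $34$ orbits in $\Pp^4(3)$, and Mormul \cite{Mo} showed that moduli appear in $\Pp^5(3)$. For all $n$ and $k$, the proximity relations were studied by Lejeune-Jalabert \cite{LJ}, and the associated stratification by Castro, Colley, Kennedy and Shanbrom \cite{CCKS}.

Here we find, for every $n\ge2$, all curves $\gamma$ for which every $\gamma^k(0)$ is simple (Theorem \ref{main}). {\bf The conjectured correspondence holds for $n\le3$ and fails for every $n\ge4$.} The failure begins in codimension two. As $n$ grows, the new singularities reach arbitrarily large multiplicity.

An example shows the mechanism. The curve $(t^4,t^{13},t^{14},t^{15})$ is not simple, since it deforms to curves with orders $4,9,10$, which have a modulus. But these deformations do not lift continuously to the tower. The third prolongation is governed by four functions of orders $4,1,2,3$. Perturbing these and integrating back produces only the original curve, $(t^3,t^{10},t^{11})$, $(t^2,t^7)$ and a line. So the tower allows fewer deformations than the space of curves, and its list of simple objects is longer. Zhitomirskii \cite{Zh} and Stevens \cite{St} went in the opposite direction, allowing more deformations and obtaining a shorter list.

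We control the deformations that lift by an algebra $A(\gamma)$ containing the local algebra of $\gamma$. It is modelled on Arf's closure \cite{Arf}, with $dy/dx$ in place of $y/x$. Our normalizations of coefficients follow the method of Zariski \cite{Za}.

\section{Preliminaries. The saturated hull.}

We work over $\C$ and put $\Oo=\C\{t\}$. A {\em curve} is a well-parameterized analytic germ $\gamma:(\C,0)\to(\C^n,0)$, $n\ge2$. Its components generate its local algebra $R(\gamma)\subset\Oo$, of finite codimension $\delta(\gamma)$. Two curves in $\C^n$ are right-left equivalent exactly when a reparameterization carries one local algebra onto the other. A curve is {\em simple} if the curves near it fall into finitely many equivalence classes. Subspaces of $\Oo$ containing some $t^N\Oo$ will often be compared by their sets of orders: two nested ones with the same orders are equal.

\subsection{The tower and its coordinates.}

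Start with $\Delta_0=T\C^n$. Then $\Pp^{k+1}(n)$ is the space of lines in $\Delta_k$, and $\Delta_{k+1}$ at a line is the preimage of that line. The curve $\gamma^{k+1}$ records the tangent line of $\gamma^k$. A point of $\Pp^k(n)$ is {\em simple} if some neighborhood of it meets only finitely many orbits of the pseudogroup $Diff(n)$. We use this group for $n=2$ as well. Simple points form an open set, and they project to simple points.

We recall the Kumpera--Ruiz charts \cite[\S4.2]{CM}. A chart at level $i$ has $n$ {\em active} coordinates, whose differentials form a basis of $\Delta_i^*$. To go up one level, {\em retain} an active coordinate $z$ with $dz\ne0$ on the given line, and adjoin the $n-1$ quotients $dz'/dz$, where $z'$ runs over the other active coordinates. These quotients and $z$ are the new active coordinates.

Along a prolonged curve, $df/dz$ is a polynomial in the coordinates of level $i+1$ for each coordinate $f$ of level $i$. Hence $z-z(0)$ has order $m_i=\operatorname{mult}(\gamma^i)$. By Nobile's theorem \cite{No}, $m_i=1$ for large $i$. We call $(m_0,m_1,\ldots)$ the {\em type} of $\gamma$, and we put
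\[
m=m_0,\qquad K=\min\{i:m_i=1\},\qquad c=m_0+\dots+m_{K-1}.
\]
In writing a type, exponents denote repetition and a final $1$ stands for the infinite tail. From level $K$ on we always retain the same coordinate.

\subsection{Chains.}\label{chains}

\begin{defn}
Let $x_0,x_1,\ldots$ be nonzero germs in $t\Oo$, eventually equal to one germ of order $1$. Put $A_i=\Oo$ for large $i$, and
\[
A_i=\{f\in\Oo:\ df\in A_{i+1}\,dx_i\}.
\]
The sequence is a {\em chain} if $x_i\in A_{i+1}$ for all $i$. We then call $A=A_0$ {\em saturated}, of type $(m_i)$, where $m_i=\ord x_i$.
\end{defn}

If $A_{i+1}\subset A_{i+2}$ are algebras, then $dx_i\in A_{i+2}\,dx_{i+1}$ gives $A_i\subset A_{i+1}$. The Leibniz rule then shows that $A_i$ is an algebra, closed under inverting units. So the $A_i$ are nested algebras, with semigroups of orders
\[
S_i=\{0,\ m_i,\ m_i+m_{i+1},\ \ldots\}.
\]
In particular $t^c\Oo\subset A$. Replacing $x_i$ by another element of $A_i$ of order $m_i$ multiplies $dx_i$ by a unit of $A_{i+1}$, and changes none of the algebras. As $A_{i+1}=dA_i/dx_i$, the algebra $A$ determines all the $A_i$.

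Since $m_i\in S_{i+1}$, there are integers $h_i\ge0$ with
\begin{equation}\label{prox}
m_i=m_{i+1}+\dots+m_{i+1+h_i}.
\end{equation}
These are the proximity relations of \cite{LJ}. The finitely supported sequence $h=(h_i)$ and the type determine each other. If $h'\le h$ termwise, then $m_i'\le m_i$ for all $i$.

Given a curve $\gamma$, let $x_i=z-z(0)$ for the coordinate $z$ retained at level $i$. By descending induction, all coordinates of $\gamma^i$ lie in $A_i$. Since $z$ is also a coordinate of $\gamma^{i+1}$, we have a chain. Coordinates in other charts are analytic functions of these, so they give the same algebras. Thus we obtain a saturated algebra
\[
A(\gamma)\supset R(\gamma),
\]
the {\em hull} of $\gamma$. It is unchanged by $Diff(n)$ and is equivariant under reparameterization.

Conversely, take any chain. Suppose the coordinates of $\gamma^i$ lie in $A_i$ and $\operatorname{mult}(\gamma^i)=\ord x_i$. Then the retained coordinate can replace $x_i$, and the coordinates of $\gamma^{i+1}$ lie in $A_{i+1}$. If the former generate $A_i$, the latter generate $A_{i+1}$. In particular, $A(\gamma)=R(\gamma)$ whenever $R(\gamma)$ is saturated.

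\section{Language. Results.}

\subsection{Tower-simple curves.}

\begin{defn}
A curve $\gamma$ is {\em tower-simple} if $\gamma^k(0)$ is simple for every $k$. A curve, or its type, is {\em basic} if $m\le3$, or if $m=4$ and $m_1<4$.
\end{defn}

The first term is borrowed from \cite{MZ}. The orbits of the points $\gamma^k(0)$ determine the equivalence class of $\gamma$ (see the proof of Lemma \ref{test}). So classifying tower-simple curves is the problem that \cite{CM} poses for $R$-stabilized simple points.

A curve of multiplicity $4$ is basic exactly when $R(\gamma)$ has an element of order $5$, $6$ or $7$. We use the following consequence of the lists of Bruce--Gaffney \cite{BG}, Gibson--Hobbs \cite{GH} and Arnol'd \cite{Ar}.

\begin{thm}[\cite{BG,GH,Ar}]\label{known}
Basic curves are simple in every $\C^n$. Those with $\delta$ below a given bound form finitely many equivalence classes.
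\end{thm}

\subsection{The normal forms.}

For a given type, let $G$ consist of the least positive element of $S_0$ in each residue class modulo $m$. An entry of Table 1 is the curve with the $m$ components $f_b$, $b\in G$. Here $f_b=t^b$ unless the table says otherwise. Throughout, $s\ge1$, $r\ge2$ and $a\in\{0,1\}$.

\begin{center}
\small
\renewcommand\arraystretch{1.4}
Table 1: Saturated curves.\\[3pt]
$\begin{array}{|c|l|l|}
\hline
&\text{Type}&\text{Non-monomial components}\\ \hline
\mathrm{I}&(m^s,d,1),\ 1\le d<m&\text{none}\\ \hline
\mathrm{II}&(m^s,d,2,1),\ 2\le d\le m-2&f_{sm+d}=t^{sm+d}+at^{sm+d+1}\\ \hline
\mathrm{III}&(4^s,2^r,1)&f_{4s+2}=t^{4s+2}+at^{4s+2r-1}\\ \hline
\mathrm{IV}&(m,2^r,1),\ 4\le m\in\langle2,2r+1\rangle&f_b=\int_0^t\tau^{b-1}(1+a\tau^w)\,d\tau\ \text{ for all } b,\\
&&w\text{ odd},\ 1\le w\le2r-3,\ m+w\in\langle2,2r+1\rangle\\ \hline
\end{array}$
\end{center}

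We call these types {\em admissible}. The parameter $w$ is ignored when $a=0$. Where two rows contain the same type, they describe the same classes. An entry of row IV with $a=1$ and $w\le2r-5$ is called {\em skew}.

An entry of Table 2 has $m\ge5$. Its $m-1$ components are the $f_b$ with $b\in G\setminus\{q\}$, under the same convention.

\begin{center}
\small
\renewcommand\arraystretch{1.4}
Table 2: Curves of defect one.\\[3pt]
$\begin{array}{|l|l|l|}
\hline
\text{Type}&\text{Omitted order}&\text{Non-monomial components}\\ \hline
(m,1)&m+2\le q\le2m-1&\text{none}\\ \hline
(m,2,1)&m+4\le q\le2m-1&f_{q-1}=t^{q-1}+at^q\\
&q=2m+1&\text{none}\\ \hline
(m,3,1)&q=2m+1&f_{2m-1}=t^{2m-1}+at^q\\
&q=2m+2&f_{2m+1}=t^{2m+1}+at^q\\ \hline
(m,2^r,1)&q=2m+2r-1&\text{as in row IV, with } w=2r-3\\ \hline
(5,2,2,1)&q=9\text{ or }11&\text{as in row IV, with } w=1\\ \hline
\end{array}$
\end{center}

\begin{thm}[Classification of tower-simple curves]\label{main}
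For a curve $\gamma$ in $\C^n$, $n\ge2$, the following are equivalent.
\begin{itemize}
\item[(i)] $\gamma$ is tower-simple.
\item[(ii)] The single point $\gamma^{K+2c}(0)$ is simple.
\item[(iii)] Either $\gamma$ is basic, or after a reparameterization $R(\gamma)$ is the local algebra of an entry of Table 1 or Table 2.
\end{itemize}
Apart from the overlaps between rows of Table 1, distinct entries are inequivalent. The embedding dimension is $m$ for a non-skew entry of Table 1, $m-(2r-3-w)/2$ for a skew entry, and $m-1$ for an entry of Table 2.
\end{thm}

An entry occurs in $\C^n$ exactly when its embedding dimension is at most $n$. Condition (iii) does not involve $n$, so a tower-simple curve stays tower-simple in every larger space.

\subsection{Comparison with Arnol'd's list.}

\begin{cor}\label{conj}
Every simple curve is tower-simple. The converse holds for $n\le3$. It fails for every $n\ge4$: no entry of Table 1 with $m=4$ and $s\ge3$ is simple. For $n\ge4$, the largest multiplicity of a tower-simple curve in $\C^n$ is $\max(n+1,\,2n-4)$.
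\end{cor}

This answers Questions 2 and 3 of \cite{CM} in the negative. The counterexamples include $(t^4,t^{4s+2},t^{4s+5},t^{4s+7})$, $s\ge3$, which lies over the codimension two class $R^sVRV$.

The codimension two theorem of \cite{CM} concerns the simplicity of whole classes. It extends to all codimensions as follows.

\begin{cor}\label{classes}
Fix a type that occurs in $\C^n$. All curves of that type in $\C^n$ are tower-simple if and only if the type is basic.
\end{cor}

In the code of \cite{CM}, the singular basic types are $R^sV$, $R^sVT$, $R^sVV\setminus R^sVL$, $RVTT$, $RVVT$, $RVL$ and $RVR^{r-1}V$.

\section{Tools and proofs.}

For a saturated algebra $A$ we write $x=x_0$, and we let $\mm$ be the maximal ideal, $T=\mm/\mm^2$ and $E=\dim T$. A {\em generator order} is an order attained in $\mm$ but not in $\mm^2$. If $\mm^2=x\mm$, the generator orders are the elements of $G$.

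For a curve $\gamma$ with hull $A$, let $H\subset\mm$ be the span of $\mm^2$ and the components of $\gamma$. The {\em defect} of $\gamma$ is $\kappa=\dim\mm/H$. By Nakayama's lemma, $\kappa=0$ exactly when $R(\gamma)=A$. If $\kappa=1$, let $q$ be the generator order missing from $H$. Then $H$ is the kernel of a functional $\lambda$ on $T$ that vanishes on elements of order greater than $q$, and not on elements of order $q$.

Let $\Aut A$ be the group of reparameterizations preserving $A$. It acts on $T$ through an algebraic group, whose Lie algebra is the image of
\[
\Der A=\{\xi=g(t)\,d/dt:\ \xi(\mm)\subset\mm\}.
\]
The {\em weight} of $\xi$ is $\ord g-1$, and $\Sigma(A)$ is the set of weights in $\Der A$. Since $\xi x\in\mm$, we have $\Sigma(A)\subset S_1$.

\subsection{Tower deformations.}

Let $\eps$ be a multiparameter. A {\em family of chains} is a sequence $x_i\in t\,\C\{\eps,t\}$ which is a chain at $\eps=0$, is eventually constant in $i$, and satisfies $x_i\in\bA_{i+1}$. Here $\bA_i=\C\{\eps,t\}$ for large $i$, and
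\[
\bA_i=\{f:\ \partial_tf\in\bA_{i+1}\,\partial_tx_i\}.
\]
As before, the $\bA_i$ are nested algebras closed under inverting units. Each small $\eps$ gives a chain, with algebras $A_i(\eps)$. If chains of one type depend holomorphically on $\eps$, the condition $x_i\in\bA_{i+1}$ is automatic, because the orders of the $\partial_tx_i$ are constant.

\begin{defn}
A {\em tower deformation} of $\gamma$ is an element $\gamma_\eps\in\bA_0^n$, for some family of chains with $A_0(0)=A(\gamma)$, such that $\gamma_0=\gamma$ and $\gamma_\eps(0)=0$.
\end{defn}

\begin{lem}\label{lift}
In a tower deformation, $A(\gamma_\eps)=A_0(\eps)$ for small $\eps$, and each $\gamma_\eps^k(0)$ is holomorphic near $\eps=0$. For each $k$ there is a tower deformation in which $\gamma_\eps^k(0)$ fills a neighborhood of $\gamma^k(0)$ in the fiber over $0$.
\end{lem}

\pf Use the charts of $\gamma$, and suppose that the coordinates of $\gamma_\eps^i$ lie in $\bA_i$. For the retained one, $dz=u\,dx_i$ with $u\in\bA_{i+1}$. We have $u(0,0)\neq0$, since $z-z(0)$ and $x_i$ have the same order at $\eps=0$. So $u$ is a unit, and the new coordinates $dz'/dz$ lie in $\bA_{i+1}$. Induction gives the first assertion.

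For the second, we may assume $k\ge K$. Let $\eps$ be a point of the fiber near $\gamma^k(0)$. Shift the active coordinates of $\gamma^k$ by constants, and recover the others by integrating $dz'=(dz'/dz)\,dz$, choosing all constants so that the resulting integral curve starts at $\eps$. The descending induction of \S\ref{chains} works with parameters. It shows that the retained coordinates give a family of chains, and that the projection to $\C^n$ lies in $\bA_0^n$. Q.E.D.

\begin{lem}\label{semi}
Let $\gamma$ have proximity sequence $h$.
\begin{itemize}
\item[(a)] In a tower deformation, $h(\gamma_\eps)\le h$ and $\kappa(\gamma_\eps)\le\kappa(\gamma)$ for small $\eps$. If both defects are $1$ and the two types have the same $S_1$, then $q-m$ is at least as large for $\gamma_\eps$ as for $\gamma$.
\item[(b)] A family of chains deforming the tail $x_l,x_{l+1},\ldots$ of the chain of $\gamma$ extends to a tower deformation of $\gamma$ in which $h_0,\ldots,h_{l-1}$ are constant.
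\item[(c)] For each $h'\le h$ there is a tower deformation with $h(\gamma_\eps)=h'$ for $\eps\ne0$.
\end{itemize}
\end{lem}

\pf Put $e_{i,0}=1$ and $e_{i,j}=\int_0^te_{i+1,j-1}\,dx_i$. For each $\eps$, the orders of these functions list $S_i$ in increasing order. Repeated differentiation writes any $f\in\bA_i$ as
\begin{equation}\label{exp}
f=\sum_{j<J}\alpha_j(\eps)\,e_{i,j}+\bigl(\text{a $J$-fold iterated integral of an element of }\bA_{i+J}\bigr),
\end{equation}
with holomorphic $\alpha_j$. By \eqref{prox}, the first nonzero coefficient of $x_i\in\bA_{i+1}$ has index $h_i+1$. Hence $h(\gamma_\eps)\le h$.

Take $J=2c$, with $c$ computed at $\eps=0$. For all small $\eps$, the elements of order at least $J$ lie in $\mm(\eps)^2$. Form the matrix whose rows are the coefficients $\alpha_1,\ldots,\alpha_{J-1}$ of the components of $\gamma_\eps$ and of the products $e_{0,j}e_{0,j'}$, $1\le j,j'<J$. Its rank is $J-1-\kappa$. Its first $l$ columns are independent exactly when $H$ attains the first $l$ elements of $m+S_1$. Lower semicontinuity of rank finishes (a).

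For (b), expand $x_{l-1},\ldots,x_0$ and then $\gamma$ as in \eqref{exp} at $\eps=0$, with $J$ so large that the innermost integrand is unconstrained. Use the same expansions with the deformed $x_i$. For (c), do the same with $l=K$ and a constant tail, adding $\eps\,e_{i+1,h_i'+1}$ to $x_i$ whenever $h_i'<h_i$. Q.E.D.

\medskip

When the type is constant, the ideals $\mm(\eps)$ modulo a high power of $t$ form a vector bundle. Any holomorphic $n$-tuple of sections through $\gamma$ is then a tower deformation. If moreover $\mm(\eps)^2=x\mm(\eps)$ throughout, we can keep $\kappa$ and $q$ fixed. To do so, keep the coordinates of $\gamma$ constant in a frame of $T$ whose members have the orders $b\in G$.

Call $\gamma$ {\em obstructed} if $\gamma^{K+2c}(0)$ is not simple.

\begin{lem}\label{test}
\begin{itemize}
\item[(a)] If each tower deformation of $\gamma$ meets only finitely many equivalence classes for small $\eps$, then $\gamma$ is tower-simple.
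\item[(b)] If in some tower deformation $\gamma_\eps$ is obstructed for a sequence $\eps\to0$, then $\gamma$ is obstructed.
\item[(c)] Suppose that in some tower deformation of constant type, the pairs $(A,H)$ take infinitely many values up to reparameterization in every neighborhood of $\eps=0$. Then $\gamma$ is obstructed.
\item[(d)] Suppose that $H/\mm^2$ lies in a smooth connected $\Aut A$-invariant subvariety of a Grassmannian of $T$, on which there is no open orbit. Then $\gamma$ is obstructed.
\end{itemize}
\end{lem}

\pf Equivalent curves give equivalent points, and translations identify the fibers over $\C^n$. So (a) follows from Lemma \ref{lift}. For (b), note that $K+2c$ is no larger for $\gamma_\eps$ than for $\gamma$, and that the non-simple points form a closed set.

For (c), suppose that $\gamma^K$ and $\tilde\gamma^K$ are immersed and that $\gamma^{K+N}(0)=\tilde\gamma^{K+N}(0)$, with $N\geq1$. Parameterize both curves by the coordinate retained at level $K$. The coordinates of the next $N$ levels are the derivatives of the active coordinates. So the active coordinates have the same $N$-jets, and by integration so do all the others. (Curves are finitely determined, so this also shows that the orbits of all the $\gamma^k(0)$ determine the class of $\gamma$.)

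Now let the types agree and take $N=2c$. Then $d\tilde x_i/dx_i\in1+t^c\Oo$ is a unit of $A_{i+1}$, so the hulls agree. The spaces $H$ agree because $t^{2c}\Oo\subset\mm^2$. Thus inequivalent pairs $(A,H)$ give inequivalent points at level $K+2c$, which proves (c).

For (d), keep the chain fixed and perturb $\gamma$ in $\mm^n$ so that $H/\mm^2$ fills an open subset of the subvariety. Such a subset meets infinitely many orbits, and (c) applies. Q.E.D.

\subsection{Saturated algebras of admissible type.}

\begin{lem}\label{nf}
The entries of Table 1 generate saturated algebras of the stated types. Every saturated algebra $A$ of a type in a given row is carried by a reparameterization to exactly one algebra of that row. These algebras have the following properties.
\begin{itemize}
\item[(a)] If $A$ is not skew, then $\mm^2=x\mm$ and $E=m$. If $A$ is skew, the orders of $\mm^2$ are $2m+\langle2,w+4\rangle$, and $E=m-(2r-3-w)/2\ge m/2+2$.
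\item[(b)] If $A$ is monomial, then $\Sigma(A)=S_1$. If $a=1$, then $\varphi'(0)$ takes finitely many values for $\varphi\in\Aut A$, so $0\notin\Sigma(A)$. In row IV with $a=1$ and $w=2r-3$, we have $\Sigma(A)=S_1\setminus\{0\}$. If $A$ is skew, its automorphisms have the form $\zeta t+O(t^5)$ with $\zeta^w=1$.
\item[(c)] An algebra with $a=0$ deforms, with constant type, to a non-skew one with $a=1$. In row IV with $r\ge3$ and $m\ge6$, a non-skew algebra deforms with constant type to one with $a=1$, $w=2r-5$.
\end{itemize}
\end{lem}

\pf In a monomial algebra $t^{\sigma+1}d/dt$ is a derivation for each $\sigma\in S_1$, so $\Sigma(A)=S_1$. For rows I--III, choose $t$ with $x=t^m$. The next order after $m$ is $m+m_1$. So an isomorphism between two such algebras has the form $\varphi=\mu t(1+O(t^{m_1}))$.

\case{Rows I and II.} In row I the semigroup forces $A=\C\{x\}+t^c\Oo$, and clearly $\mm^2=x\mm$. In row II it forces
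\[
A=\C\{x\}+\C y+t^c\Oo,\qquad y=t^{sm+d}+at^{sm+d+1},\quad c=sm+d+2,
\]
for some $a\in\C$. As $m_1\ge2$, an isomorphism $\varphi$ replaces $a$ by $\mu a$. Since $\ord(y^2/x)\ge c$, we have $\mm^2=x\mm$. These algebras come from the chains that consist of $s$ copies of $t^m$, followed by $t^d,t,\ldots$ in row I and by $t^d+\eps t^{d+1},t^2,t,\ldots$ in row II. This also gives (c).

\case{Row III.} Here $c=4s+2r$, and $A=\C\{x\}+\C\{x\}y+t^c\Oo$ with $\ord y=4s+2$. Subtracting a series in $x$ and dividing by a unit of $\C\{x\}$, we make the even part of $y$ equal to $t^{4s+2}$. Then $u=d^sy/dx^s\in A_s$ has even part $\nu t^2$, $\nu\neq0$. If its odd part has order $l$, then $u^2-\nu^2x\in A_s$ has the odd order $l+2$. Hence $l+2\ge2r+1$, and we may take $y=t^{4s+2}+at^{c-1}$.

Every element of $A$ thus has odd part $O(t^{c-1})$. So an isomorphism is $\mu t(1+\psi)$, where $\psi$ has odd part $O(t^{c-5})$, and it replaces $a$ by $\mu^{2r-3}a$. Also $y^2/x=x^{2s}+O(t^{c+4s-3})\in\mm$, so $\mm^2=x\mm$. Existence and (c) follow from the chain with $s$ copies of $t^4$, then $r$ copies of $t^2+\eps t^{2r-1}$, then $t$.

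\case{Row IV.} Choose $t$ with $A_1=\C\{t^2\}+t^{2r}\Oo$, and write
\[
dx=t^{m-1}u(t)\,(1+\beta(t))\,dt,\qquad u\text{ an even unit},\quad\beta\text{ odd}.
\]
The module $A_1dx$, and hence $A$, is equivalent to the datum of $\beta$ modulo $t^{2r+1}$. The condition $x\in A_1$ says that $m\in S_1$ and $m+\ord\beta\in S_1$ (or $\beta=0$).

An automorphism of $A_1$ is the composite of an odd map $\varphi$ and a map $t+\eps t^{2r}+\cdots$. The first replaces $\beta$ by $\beta\circ\varphi$. The second adds $\eps(m+2r-1)t^{2r-1}$ to $\beta$ modulo $t^{2r+1}$. So $\beta$ can be reduced to $t^w$ if $w=\ord\beta\le2r-3$, and to $0$ otherwise, and these cases are distinct. For $\beta=t^w$, an odd $\varphi$ can be corrected to an automorphism of $A$ exactly when $\varphi^w\equiv t^w$ modulo $t^{2r-1}$. This gives (b). Adding $\eps t^{2r-3}$ or $\eps t^{2r-5}$ to $\beta$ gives (c).

Part (a) is clear for $\beta=0$. For $\beta=t^w$, the ideal $\mm$ is spanned, modulo a high power of $t$, by
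\[
g_j=t^{m+j}(1+\theta_jt^w),\qquad \theta_j=\frac{m+j}{m+j+w},\qquad j\in S_1.
\]
The products $g_0g_j$ give the orders $2m+S_1$. For even $j\ge2$, the element $g_2g_j-g_0g_{j+2}$ has order $2m+j+2+w$, because $\theta_j$ is strictly concave in $j$. Every product other than $g_0^2$ and $g_0g_2$ is $t^{2m+4}$ times the sum of an even function and $O(t^w)$. So no order $2m+l$ with $l$ odd and $l<w+4$ occurs in $\mm^2$. The orders of $\mm^2$ are therefore $2m+\langle2,w+4\rangle$. The formula for $E$ follows by counting, and its lower bound follows from $m+w\ge2r+1$. Q.E.D.

\subsection{Inadmissible types.}

Write $\one_i$ for the sequence with a single $1$, in place $i$. Let $i$ and $j$ be the least and greatest indices in the support of $h\neq0$. By \eqref{prox}, the type is admissible exactly in the following cases:
\[
j\le i+1;\qquad j=i+2,\ h_j=1;\qquad h=\one_i+\one_j;\qquad h=h_0\one_0+\one_j.
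\]
So every nonzero $h'$ below an admissible $h$ is admissible. An inadmissible $h$ dominates one of
\begin{itemize}
\item $\one_i+2\cdot\one_j$, with $j\ge i+2$;
\item $\one_i+\one_l+\one_j$, with $i<l<j$ and $j\ge i+3$;
\item $2\cdot\one_i+\one_j$, with $i\ge1$ and $j\ge i+3$.
\end{itemize}
The corresponding types, with $r,p\ge2$, are
\begin{gather*}
B_1=(6^s,3^r,1),\qquad B_2=(6^s,3^r,2,1),\qquad B_3=(8^s,4^r,2^p,1),\\
B_4=(6^s,4,2^r,1),\qquad B_5=(6^s,2^r,1)\quad(s\ge2,\ r\ge3).
\end{gather*}

\begin{prop}\label{bad}
Every singular curve of inadmissible type is obstructed.
\end{prop}

\pf By Lemmas \ref{semi}(c) and \ref{test}(b), it suffices to treat $B_1,\ldots,B_5$. By Lemma \ref{test}(b), we may first make a small deformation of constant type. We then deform the hull through infinitely many classes and apply Lemma \ref{test}(c). Since $A$ determines each $A_l$, and deformations of a tail extend by Lemma \ref{semi}(b), we may assume $s=1$ for $B_1,\ldots,B_4$ and $s=2$ for $B_5$. Note that an isomorphism between two hulls with the same $A_1$ is an automorphism of $A_1$.

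\case{The types $B_1,B_2,B_3$.} Put $d=m_1$, so that $m=2d$. Let $N$ be the least element of $S_1$ not divisible by $d$. It equals $3r+1$, $3r+2$, $4r+2$ in the three cases, so $N>2d$. For $B_3$, first deform $A_1$ so that $a=1$. Fix $A_1$ in normal form. It contains $v=t^d$ and lies in $\C\{v\}+t^N\Oo$.

Write $x=F(v)+\eta$ with $F=v^2+\cdots$ and $\eta\in t^N\Oo$. For $N\le j<N+d$ with $d\nmid j$, let $\alpha_j$ be the coefficient of $t^j$ in $x$. Multiplying $dx$ by a unit $1+\cdots$ of $A_1$ changes $x$ by an element of $\C\{v\}+t^{N+d}\Oo$. So the $\alpha_j$ depend only on $A$.

An automorphism $\varphi$ of $A_1$ sends $v$ into $\C\{v\}+t^N\Oo$. Hence $\varphi=\mu t(1+O(t^d))$ and $F(v)\circ\varphi\in\C\{v\}+t^{N+d}\Oo$. It therefore replaces $\alpha_j$ by $\mu^{j-2d}\alpha_j$.

For $B_1$ and $B_2$ there are two indices $j$, and $t^j\in A_1$ for both. Adding multiples of these to $x$ moves the two coefficients freely, and a one-parameter scaling has no open orbit in the plane. For $B_3$, the factor $\mu$ takes finitely many values, and we move $\alpha_N$ by adding to $x$ multiples of an element of $A_1$ of order $N$.

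\case{The type $B_4$.} Put $y=x_1$. Both $y$ and $dx/dy$ lie in $A_2$, and they have orders $4$ and $2$. In a parameter $\tau$ with $\tau^2\in A_2$, the odd parts of $y$ and $x$ are therefore $O(\tau^{2r+1})$ and $O(\tau^{2r+3})$. Passing to $t=x^{1/6}$ and scaling $y$, we get
\[
y=(t^4+\text{higher even terms})+\alpha_1t^{2r+1}+\alpha_2t^{2r+3}+O(t^{2r+5}).
\]
We have $A_1=\C\{x,y\}+t^{2r+4}\Oo$, and each monomial in $x,y$ other than $y$ has odd part $O(t^{2r+5})$. So $(\alpha_1,\alpha_2)$ does not depend on the choice of $y$.

Another choice of $x$ multiplies $dx$ by a unit of $A_1$. It replaces $t$ by $\mu t(1+\psi)$, where $\psi=O(t^4)$ has odd part $O(t^{2r+1})$. This only rescales $\alpha_1$ and $\alpha_2$ by powers of $\mu$.

It remains to move both coefficients. Keep $x=t^6$, and put $y_\eps=y+\eps_1t^{2r+1}+\eps_2t^{2r+3}$. Then $u=dx/dy_\eps$ has order $2$ and odd part $O(t^{2r-1})$. So the powers $u^2,u^3,\ldots$ have odd part $O(t^{2r+1})$, and $y_\eps\in\C\{u\}+t^{2r}\Oo$. Thus $x$, $y_\eps$, $r$ copies of $u$, and then $t$ form a chain of type $B_4$.

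\case{The type $B_5$.} Deform $A_1$, of type $(6,2^r,1)$, so that it is skew, and fix it in normal form. The units of $A_1$ are constant modulo $t^6$, so $A$ determines the $8$-jet of $x$ up to a factor. By Lemma \ref{nf}(b), $\Aut A_1$ acts on these jets through a finite group. Adding multiples of $f_8\in A_1$ to $x$ gives infinitely many classes. Q.E.D.

\subsection{Curves of defect one.}

\begin{prop}\label{one}
Let $\kappa(\gamma)=1$ and $m\ge5$. Suppose that the type of $\gamma$ is
\begin{itemize}
\item $(m,1)$, $(m,2,1)$, $(5,3,1)$ or $(5,2,2,1)$; or
\item $(m,3,1)$ with $q>2m$; or
\item $(m,2^r,1)$, $r\ge2$, with $q=2m+2r-1$.
\end{itemize}
Then $R(\gamma)$ is, after reparameterization, the algebra of exactly one entry of Table 2. Conversely, each entry is such a curve and has embedding dimension $m-1$.
\end{prop}

\pf The hull is not skew: in the last case this is because $2m+2r-1$ is a generator order. So $\mm^2=x\mm$ and $q\in G$.

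By the definition of $m_0$ and $m_1$, the space $H$ has elements of orders $m$ and $m+m_1$. For the type $(m,d,1)$ with $d=2$ or $3$, we also have $q\ne m+d+1$. Otherwise $dH/dx=\C+\C u+t^{d+2}\Oo$ with $\ord u=d$. This space contains all coordinates of $\gamma^1$, which would force $m_2\ge2$. Hence $q$ is one of the orders in Table 2.

In each case of the table, $q-m$ is a sum of two positive elements of $S_1$. So $H^2$ attains all the orders $2m+S_1$, and $H^2=\mm^2$. Nakayama's lemma gives $R(\gamma)=\C+H$, of embedding dimension $m-1$.

The same reasoning applies to an entry of the table, inside the corresponding algebra $A$ of Table 1. The coordinates of its first prolongation generate an algebra containing $dH/dx$. That algebra attains all orders in $S_1$, so it is $A_1$. By \S\ref{chains}, the entry has hull $A$ and defect one.

It remains to normalize $\lambda$. Put $A$ in the form of Table 1, with generators $f_b$. Run through the $b\in G$ with $b<q$ and $q-b\in\Sigma(A)$, in decreasing order. Take $\xi\in\Der A$ of weight $q-b$, and compose $\lambda$ with $\exp(\eps\xi)$. This adds a nonzero multiple of $\eps$ to $\lambda(f_b)$, and leaves $\lambda(f_{b'})$ unchanged for $b'>b$. So all these values can be made zero.

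For the type $(m,1)$ nothing remains. For $(m,d,1)$ with $d=2,3$, only the $b\in G$ with $0<q-b<d$ remain, and there is at most one. Automorphisms have the form $\mu t(1+O(t^d))$, so they only rescale $\lambda(f_b)/\lambda(f_q)$. This gives the two values of $a$.

For $(m,2^r,1)$, Lemma \ref{nf}(b) gives $\Sigma(A)\supset S_1\setminus\{0\}$. If $q=2m+2r-1$, then $b-2m\notin S_1$ implies $q-b\in S_1$, by the symmetry of $\langle2,2r+1\rangle$. For $(5,2,2,1)$, all elements of $G=\{5,7,9,11,13\}$ are odd, so again $q-b\in S_1$. Thus nothing remains, and $a$ is the invariant of $A$. Q.E.D.

\begin{lem}\label{window}
Let $q_0$ be a generator order of $A$. Suppose that, for some $l\geq1$, the interval $[q_0-l,q_0)$ contains more generator orders than $[0,l]$ contains elements of $\Sigma(A)$. Then every curve with hull $A$, defect one and $q\le q_0$ is obstructed.
\end{lem}

\pf Consider the projective space of functionals on $T$ that vanish on elements of order greater than $q_0$. Restrict them to the elements of order at least $q_0-l$. This is a dominant equivariant rational map to a projective space, whose dimension is the number of generator orders in $[q_0-l,q_0)$. Derivations of weight greater than $l$ act trivially on the target. So there is no open orbit, and Lemma \ref{test}(d) applies. Q.E.D.

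\subsection{Proof of Theorem \ref{main}.}

The assertions on inequivalence and embedding dimension are contained in Lemma \ref{nf} and Proposition \ref{one}. Clearly (i) implies (ii).

\case{(iii) implies (i).} We apply Lemma \ref{test}(a). For basic curves use Theorem \ref{known}. For the other curves, Lemma \ref{semi}(a) shows that a tower deformation meets only finitely many types.

If $\gamma$ is in Table 1, the nearby curves have defect zero and are smooth or of admissible type. They form finitely many classes by Lemma \ref{nf}.

Let $\gamma$ be in Table 2. Nearby curves of defect zero are handled as before. Nearby curves of multiplicity at most $4$ are basic, since $m_1\le3$ persists. They have $\delta\le\delta(\gamma)$, so Theorem \ref{known} applies.

A remaining nearby curve has defect one and multiplicity $m'$ with $5\le m'\le m$. Its type is $(m',1)$ or $(m',2,1)$, or else it has the same $S_1$ as $\gamma$. In the latter case, $q'-m'\ge q-m$. For the type $(m,3,1)$ this gives $q'>2m'$. For $(m,2^r,1)$ with $q=2m+2r-1$, it gives $q'\ge2m'+2r-1$, and there is no larger generator order. For $(5,2,2,1)$ the type is unchanged. So Proposition \ref{one} applies in all cases, and the number of classes is finite.

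\case{(ii) implies (iii).} Suppose that $\gamma$ does not satisfy (iii). We show that it is obstructed. By Proposition \ref{bad} we may assume that its type is admissible. Then $\kappa\ge1$, by Lemma \ref{nf}.

Put $W=H/\mm^2$ and $\rho=\dim W$. If $\rho=1$, perturb $\gamma$ in $\mm^n$ so that $\rho=2$, and use Lemma \ref{test}(b). So we may assume $2\le\rho\le E-1$. Below, preliminary deformations to $a=1$ are made by Lemma \ref{nf}(c), keeping $\kappa$ and $q$ fixed, and are justified in the same way.

\case{Case 1: $m=4$.} Here $s\ge2$, and the type is in row I or III. Let $T^+\subset T$ be the image of the elements of order greater than $4$; it has dimension $3$. Since $W\not\subset T^+$, the intersection $W\cap T^+$ is a line or a plane. It varies in a projective plane. By Lemma \ref{test}(d), it suffices to show that the image of $\Der A$ in $\operatorname{End}T^+$ has dimension at most $1$.

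In row I the three generator orders of $T^+$ differ by at most $3$, and positive weights are at least $4$. So only weight $0$ acts.

In row III deform to $a=1$. A derivation is then $g\,d/dx$ with
\[
g\in\C x^2+x^3\C\{x\}+y\,\C\{x\}+t^c\Oo .
\]
The space $T^+$ is spanned by $y$ and $t^c\Oo$, and $t^{c+4}\Oo\subset\mm^2$. Each derivation raises orders by at least $4$, so it sends $t^c\Oo$ into $\mm^2$. Also
\[
\frac{dy}{dx}=(s+\tfrac12)\frac yx+O(t^{c-5}),\qquad \frac{y^2}x=x^{2s}+O(t^{c+4s-3}).
\]
As $s\ge2$, it follows that $g\,dy/dx\in\mm^2$ for $g$ in each of the last three summands. Only the coefficient of $x^2$ acts.

\case{Case 2: $m\ge5$ and $\kappa\ge2$.} The Grassmannian of $\rho$-planes in $T$ has dimension at least $2(E-2)$. Put
\[
D=\{g\in\Oo:\ gA_1\subset\mm\},
\]
so that $\Der A=D\,d/dx$. The subspace $xD$ acts trivially on $T$. Since $D$ is a $\C\{x\}$-submodule of finite codimension in $\Oo$, it is free of rank $m$, and $\dim D/xD=m$. If $A$ is not skew, then $2(E-2)=2m-4>m$, so there is no open orbit.

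If $A$ is skew, then $c=m+2r$ and $t^{c+m-1}\Oo\subset\mm^2$. So $t^{c+m-1}\in D$ acts trivially on $T$. It does not lie in $xD$, because $D\subset\mm$ and $c-1\notin S_0$. The group therefore acts through dimension at most $m-1$, while $2(E-2)\ge m$. In both cases Lemma \ref{test}(d) applies.

\case{Case 3: $m\ge5$ and $\kappa=1$.} The hypothesis of Proposition \ref{one} fails. We apply Lemma \ref{window} to each remaining possibility.

{\em Row I with $m_1\ge4$.} The generator orders other than $m$ are the integers in $[c,c+m)$ not divisible by $m$. Take the largest as $q_0$, and $l=3$. The interval contains at least two generator orders, and $\Sigma(A)\cap[0,3]=\{0\}$.

{\em Type $(m,3,1)$ with $m\ge6$ and $q\le2m-1$.} Take $q_0=2m-1$ and $l=2$. Both $2m-2$ and $2m-3$ are generator orders, and $\Sigma(A)\cap[0,2]=\{0\}$.

{\em Row II with $m_1\ge3$.} Deform to $a=1$. The two largest generator orders are $q_0=c+m-1$ and $c+m-3$. Take $l=2$; we have $\Sigma(A)\cap[0,2]=\emptyset$.

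{\em Type $(m,2,2,1)$ with $m\ge6$ and $q\le2m+1$.} Deform to $a=1$, and take $q_0=2m+1$ and $l=3$. Both $2m-1$ and $2m-2$ are generator orders, and $\Sigma(A)\cap[0,3]=\{2\}$.

{\em Row IV with $r\ge3$ and $q<2m+2r-1$.} Here $m\ge6$. If $A$ is skew, its two largest generator orders are $q_0=2m+w+2$ and $2m+w$. Take $l=2$; we have $\Sigma(A)\cap[0,2]=\emptyset$.

If $A$ is not skew, deform it to $w=2r-5$, and put
\[
I(\eps)=x\,\mm(\eps)+t^{2m+2r-1}\Oo .
\]
These spaces have constant codimension in $\mm(\eps)$, and $I(\eps)=\mm(\eps)^2$ for $\eps\ne0$ by Lemma \ref{nf}(a). Since $q<2m+2r-1$, we have $\mm^2\subset I(0)\subset H$. So the components of $\gamma$ span a hyperplane in $\mm/I(0)$. Deform them with constant coordinates in a frame of $\mm(\eps)/I(\eps)$. For $\eps\ne0$ the curve has a skew hull and defect one, so it is obstructed. Hence so is $\gamma$.

\medskip
This exhausts the admissible types. Q.E.D.

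\subsection{Proofs of the corollaries.}

\noindent{\bf Proof of Corollary \ref{conj}.} Simple curves are tower-simple by Lemma \ref{test}(a). Every non-basic entry of the tables has embedding dimension at least $4$. So for $n\le3$ the tower-simple curves are basic, and hence simple.

An entry of Table 1 with $m=4$ and $s\ge3$ consists of $t^4$ and three components of order at least $13$. Add $\eps(t^9+\alpha t^{11})$ and $\eps(t^{10}+t^{11})$ to two of the latter. For $\eps\ne0$, the local algebra is spanned modulo $t^{12}$ by
\[
1,\quad t^4,\quad t^8,\quad t^9+\alpha t^{11},\quad t^{10}+t^{11}.
\]
An isomorphism between two such algebras has the form $\mu t(1+O(t^4))$. The last element forces $\mu=1$, and then $\alpha$ is preserved. So the entry is not simple.

Finally, a non-skew entry that occurs in $\C^n$ has $m\le n+1$, and Table 2 attains this bound. A skew entry has $m\le2n-4$ by Lemma \ref{nf}(a). For $n\ge5$ this bound is attained by $m=2n-4$, $r=n-2$, $w=1$. Q.E.D.

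\medskip
\noindent{\bf Proof of Corollary \ref{classes}.} For each non-basic type we need a curve outside the tables. If $n\le3$, or if the type is inadmissible, any curve will do. Otherwise take $(t^m,t^{sm+d},t^{sm+d+1})$ in row I, and $(t^m,t^{sm+2},t^{sm+2r+1})$ in rows III and IV, with $s=1$ in row IV. These have the required types and embedding dimension at most $3$. For the remaining types of row II take $(t^m,t^{sm+d},t^{sm+d+2},t^{sm+d+3})$. Its embedding dimension is at most $4$, whereas the entries of that type have embedding dimension $m\ge5$. Q.E.D.

\section{Open Problems.}

Theorem \ref{main} decides whether simplicity persists at all levels along a curve. It does not list the points that are simple at some level and lose this property higher up.

\medskip
\noindent{\bf Q1.} For a curve that is not tower-simple, what is the least $k$ such that $\gamma^k(0)$ is not simple? We have shown only that $k\le K+2c$.

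\medskip
\noindent{\bf Q2.} What are the adjacencies, inside the tower, among the entries of the two tables?

\end{document}
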